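# Feynman checkers: an asymptotic equivalence for all positions, masses, and lattice steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the wave function of Feynman checkers, or the one-dimensional quantum walk, with relative error at most an absolute constant divided by the number of moves. The estimate holds at every point of the light cone, for every mass and lattice step. It provides the uniform asymptotic formula requested by M. Skopenkov and A. Ustinov, and it removes all restrictions from their main theorem. We also find the height and the position of the peak, uniformly in the parameters.

## 1. Introduction

In Feynman checkers, the wave function $a(x,t,m,\varepsilon)$ of an electron of mass $m$ is a sum over paths on a lattice of step $\varepsilon$ (see Definition 1). We study this function when the number of moves $t/\varepsilon$ is large and nothing else is assumed.

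### 1.1. Motivation

The model has several natural limits: large time, small lattice step, and large mass. To take them simultaneously, as in Feynman's problem solved in [7], one needs error bounds uniform in all the parameters.

The type of the error also matters. I. Novikov [5] proved that $a$ has no zeros at the reachable points inside the light cone. It therefore makes sense to ask for a function $\hat a$ with $\hat a/a\to1$ uniformly. An error small compared with the amplitude of oscillations does not guarantee this, because the real and imaginary parts of $a$ can be small simultaneously.

### 1.2. Background

**Quantum walks.** The leading term between the peaks $x=\pm t/\sqrt{1+m^2\varepsilon^2}$ goes back to A. Ambainis et al. [1]. For fixed $m\varepsilon$, T. Sunada and T. Tate [9] proved separate formulae between, near, and outside the peaks. The main theorem of Skopenkov and Ustinov [7, Theorem 2] is uniform in $m$ and $\varepsilon$. It assumes
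$$|x|/t<1/\sqrt{1+m^2\varepsilon^2}-\delta,\qquad m\varepsilon\le1,\qquad mt>C_\delta,\tag{1}$$
and its error is $O_\delta(1/mt)$ times the amplitude. The same authors treat the continuum limit in [7, Theorem 5] and [8]. In [7, Problems 2 and 7] they ask for a formula valid for all $|x|\le t$ and uniform in $x,m,\varepsilon$.

The closest result is due to F. Kuyanov, M. Drmota, M. Skopenkov, and A. Ustinov [4], and extends work of P. Zakorko described there. For *fixed* $m\varepsilon$, they cover the whole plane by formulae involving the Airy and gamma functions. They also locate the peak and treat the model with antiparticles.

**Jacobi polynomials.** The components of $a$ are Jacobi polynomials $P_n^{(\alpha,k)}$ with $\alpha\in\{0,1\}$. T. M. Dunster [2] expanded such polynomials in Whittaker functions for large $k$ and bounded $n/k$, and in Bessel functions for large $n$ and bounded $k/n$. Our comparison functions are of these two types, so their choice is not new. The errors in such expansions are additive. We use the Liouville–Green method in F. Olver's form [6], and an argument with Rolle's theorem from the theory of fewnomials [3].

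### 1.3. Contributions

We prove that $\hat a/a=1+O(\varepsilon/t)$ for an explicit function $\hat a$, with an absolute constant (Theorem 1). Compared with [7], conditions (1) disappear and $1/mt$ becomes $\varepsilon/t$. Compared with [4], the mass and the lattice step may vary arbitrarily. Compared with [2], we control the ratio itself, including the deep minima of $|a|$.

The last point requires two further ingredients. The first is a quantitative form of Novikov's theorem. The second is that the error in the *phase* of oscillations is small precisely where this lower bound is weak.

Along the way we obtain formulae of the classical Bessel and Airy types, with explicit dependence of the error on all parameters (Theorem 2). They give a version of [7, Theorem 2] without hypotheses and a uniform description of the peak (Corollaries 1–2).

### 1.4. Organization of the paper

The statements are in §2, the remaining questions in §3, and the proofs in §4. Throughout, $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$ with an absolute constant $C$. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

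## 2. The whole light cone

> **Question:** how does the wave function behave after many moves?
> **Assumptions:** none on the position, the mass, or the lattice step.
> **Results:** an asymptotic equivalence; the height and the position of the peak.

### 2.1. Definitions

**Definition 1** (see [7, Definition 2]). For $m,\varepsilon>0$ and $(x,t)\in\varepsilon\mathbb Z^2$ with $t>0$, put
$$a(x,t,m,\varepsilon):=i\,(1+m^2\varepsilon^2)^{(1-t/\varepsilon)/2}\sum(-im\varepsilon)^{\text{number of turns}}.$$
The sum runs over the paths from $(0,0)$ to $(x,t)$ with steps $(\pm\varepsilon,\varepsilon)$ whose first step is $(\varepsilon,\varepsilon)$. Write $a=a_1+ia_2$ and $P=|a|^2$.

This number depends only on $x/\varepsilon$, $t/\varepsilon$, and $\mu:=m\varepsilon$. From now on we set $\varepsilon=1$ and write $a(x,t)$, unless $\varepsilon$ is displayed. Put $\phi:=\arctan\mu$ and $\rho:=\cos\phi$.

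**Definition 2.** For integers $|x|<t$, denote
$$k:=|x|,\quad d:=t-k,\quad v:=k/t,\quad s:=\sqrt{t^2-k^2},\quad \kappa:=k(1-v^2),\quad Q:=t^2-(1+\mu^2)k^2.$$
Define $\alpha\in\{0,1\}$ and an integer $n\ge0$ by $d=2n+\alpha+1$. Put
$$\tilde a(x,t):=\begin{cases}a_1(x,t+1),&\alpha=0,\\ a_2(x+1,t+1),&\alpha=1,\end{cases}\qquad \beta:=\Big(\frac{t+x}{t-x}\Big)^{\alpha/2}.$$
Define the *normalized component* $W$ by
$$\tilde a=(-1)^\alpha\beta\sqrt\mu\,|Q|^{-1/4}\,W.\tag{2}$$
The *phase counted from the peak* is
$$\sigma:=\begin{cases}t\arctan\dfrac{\sqrt Q}{\mu t}-k\arctan\dfrac{\sqrt Q}{\mu k},&Q\ge0,\\[2mm] t\operatorname{artanh}\dfrac{\sqrt{-Q}}{\mu t}-k\operatorname{artanh}\dfrac{\sqrt{-Q}}{\mu k},&Q<0,\end{cases}$$
where the second term is omitted for $k=0$. It has the same sign as $Q$. Finally, put $S:=\pi d/2-\sigma$ and $H:=\max\{-\sigma,0\}$.

At $Q=0$, all expressions containing $|Q|^{-1/4}$ are understood by continuity in $\mu$.

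**Definition 3.** Let $L_n^{(\alpha)}$ be the Laguerre polynomial and $J_k$ the Bessel function. Put
$$W_{\rm L}:=\big|r^2(2d-r^2)\big|^{1/4}\Big(\frac{2r^2}{d}\Big)^{\alpha/2}e^{-r^2/2}L_n^{(\alpha)}(r^2),\qquad\text{where }\int_r^{\sqrt{2d}}|2d-u^2|^{1/2}du=\sigma;$$
$$W_{\rm B}:=(-1)^n\,|r^2-k^2|^{1/4}J_k(r),\qquad\text{where }\int_k^r\Big|1-\frac{k^2}{u^2}\Big|^{1/2}du=\sigma.$$
Each equation determines a unique $r>0$. Set
$$\hat W:=\begin{cases}W_{\rm L},&\text{if }\mu\le1\text{ or }k\ge t/2,\\ W_{\rm B},&\text{otherwise.}\end{cases}$$
Let $\Phi(x,t,\mu)$ be the right side of (2) with $\hat W$ in place of $W$, and set $\Phi(-t,t,\mu):=0$.

### 2.2. Asymptotic formulae

**Theorem 1** (Asymptotic equivalence in the whole light cone). *For all $m,\varepsilon>0$ and $(x,t)\in\varepsilon\mathbb Z^2$ with $|x|<t$ and $(x+t)/\varepsilon$ odd, we have*
$$\frac{\Phi\big(\frac x\varepsilon,\frac t\varepsilon,m\varepsilon\big)+i\,\Phi\big(\frac x\varepsilon-1,\frac t\varepsilon,m\varepsilon\big)}{a(x,t+\varepsilon,m,\varepsilon)}=1+O\Big(\frac\varepsilon t\Big).$$

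The only other nonzero value at time $t+\varepsilon$ is $a(t+\varepsilon,t+\varepsilon,m,\varepsilon)=i\rho^{t/\varepsilon}$, so no point is left out. For $m\varepsilon\le1$, the Laguerre expression alone serves for all $x$. Squaring the modulus gives a uniform equivalence for $P$.

**Example 1** (Sharpness). Take $x\le-t/2$ in Theorem 1, with $\varepsilon=1$, and let $m\to\infty$. The ratio tends to $1+\frac1{12(t+k)}+\frac1{12k}+O(t^{-2})$. Thus the order of the error is optimal for this main term.

Simpler special functions suffice if one allows a larger, additive error. Put $t_\pm:=(t\pm k)/2$ and
$$\mathcal E:=\min\{1,S^{\alpha+1/2},|\sigma|^{1/6}\}\,e^{-H},\qquad \lambda:=-\operatorname{sgn}\sigma\,|3\sigma/2|^{2/3},\qquad \gamma_\alpha(u):=\frac{u^{\alpha/2}\,\Gamma(u+\frac{1-\alpha}2)}{\sqrt{2\pi}\,(u/e)^u}.$$

**Theorem 2** (Bessel and Airy formulae). *Let $\mu>0$, and let $|x|<t$ be integers.*

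**(A)** *If $\sigma\ge1/2$, then*
$$W=\sqrt S\,J_\alpha(S)+O\Big(\frac{S\,\mathcal E}{d\,\sigma}\Big).$$

**(B)** *If $x\ne0$ and $\sigma\le S$, then*
$$W=c\,\sqrt2\,|\lambda|^{1/4}\operatorname{Ai}(\lambda)+O\Big(\frac{\mathcal E}{\kappa+H}\Big),\qquad c:=\frac{(-1)^n\gamma_\alpha(t_+)}{\gamma_\alpha(t_-)\,\gamma_1(k)}.$$

The factor $1/\gamma_\alpha(t_-)$ corresponds to the gamma phenomenon of [4].

**Corollary 1** (Between the peaks). *Put $\theta:=S+\pi/4$. Whenever $Q>0$,*
$$\tilde a=\beta\sqrt{\frac{2\mu}\pi}\,Q^{-1/4}\Big(\sin\Big(\theta+\frac{\pi\alpha}2\Big)+O\Big(\frac1S+\frac1\sigma\Big)\Big).$$
*Under conditions (1), this gives [7, Theorem 2].*

**Corollary 2** (The peak). *Let $K:=t\mu^2(1+\mu^2)^{-3/2}$, and let $\xi_0=-1.018\ldots$ be the maximum point of $\operatorname{Ai}^2$. Let $x_{\max}$ maximize $P(x,t+1)$. If $t$ and $\mu$ vary in any way such that $K\to\infty$, then*
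$$P(x_{\max},t+1)\sim2(1+\rho)\operatorname{Ai}(\xi_0)^2\,(2/K)^{2/3},\qquad |x_{\max}|=\rho t+(\xi_0+o(1))\,(K/2)^{1/3}.$$

For fixed $\mu$, the height and the position of the peak were found in [4].

### 2.3. Physical interpretation

The function $J_\alpha$ describes the continuum limit. For fixed $m,x,t$ and $\varepsilon\to0$, the factor $S/(d\sigma)$ in Theorem 2(A) has order $\varepsilon^2$. The Laguerre polynomial describes a light electron a few lattice steps from the light cone. The function $J_k$ describes a heavy electron, which behaves like a continuous-time quantum walk.

## 3. Open problems

Two related questions are not settled here.

**Problem 1.** Extend Theorem 1 to the model with antiparticles [8].

**Problem 2** (from [7, Problem 7]). For which parameters does $P$ decrease to the right of its maximum?

## 4. Proofs

We fix $x,t$ and vary the *mass*. Then $W$, $W_{\rm L}$, and $W_{\rm B}$ satisfy equations from one explicit family (§4.2). Comparison with the Airy and Bessel equations gives Theorem 2 (§4.3). Comparison within the family gives Theorem 1 (§4.4). Two technical lemmas are proved in §4.5, and the corollaries in §4.6.

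Put $b:=1/4-\alpha^2$. For $k\ge1$ we have $\kappa=dv(1+v)\asymp\min\{k,d\}$ and $\kappa\ge3/4$. By Stirling's formula, $\gamma_\alpha(u)\asymp1$ and $\gamma_\alpha(u)=1+O(1/u)$ for $u\ge1/2$.

### 4.1. Identities: Jacobi polynomials

**Lemma 1.** *We have $W=|Q|^{1/4}w$, where*
$$w:=(t_+/t_-)^{\alpha/2}\sin^{\alpha+1/2}\phi\;\cos^{k+1/2}\phi\;P_n^{(\alpha,k)}(\cos2\phi).$$
*As a function of $\phi$, it satisfies $w''+(Q+g)w=0$, where $g:=\frac1{4\cos^2\phi}+\frac b{\sin^2\phi}$.*

*Proof.* By [7, Remark 3], we have $\tilde a(-k,t)=(-1)^\alpha\sin^{\alpha+1}\phi\,\cos^k\phi\,P_n^{(\alpha,k)}(\cos2\phi)$. By [7, Proposition 8], we have $\tilde a(k,t)=(t_+/t_-)^\alpha\,\tilde a(-k,t)$. This gives the formula. The equation is [10, (4.24.2)], since $2n+\alpha+k+1=t$. ∎

**Lemma 2.** *For $|x|<t$ with $x+t$ odd, the functions $a_j=a_j(x,t+1)$ satisfy*
$$\partial_\phi a_1=(x\mu+\mu^{-1})a_1+(t+1-x)a_2,\qquad \partial_\phi a_2=(1-x)\mu\,a_2-(t+x-1)a_1.$$

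*Proof.* Put $R,L:=(t+1\pm x)/2$ and $X:=-\mu^2$. By [7, Proposition 11], we have $a_1=\mu\rho^tf_1$ and $a_2=\rho^tf_2$, where
$$f_1=\sum_j\tbinom{R-1}j\tbinom{L-1}jX^j,\qquad f_2=\sum_j\tbinom{R-1}j\tbinom{L-1}{j-1}X^j.$$
Let $\mathcal D:=X\partial_X=\frac12\sin\phi\cos\phi\,\partial_\phi$. Comparing coefficients gives $\mathcal D(f_1+f_2)=Lf_2$ and $\mathcal Df_2=X(R-1-\mathcal D)f_1$. Solving for the derivatives, we get
$$\partial_\phi f_1=2(R-1)\mu f_1+2Lf_2/\mu,\qquad \partial_\phi f_2=2L\mu f_2-2(R-1)\mu f_1.$$
The lemma follows. ∎

### 4.2. One family of equations: the Liouville transformation

Take parameters $\kappa>0$ and $v\in[0,1]$, for the moment arbitrary. For $\eta\in(-1,\infty)$, put
$$y:=\eta|\eta|,\qquad p:=1+v^2,\qquad q:=v^2,\qquad N:=1+py+qy^2=(1+y)(1+v^2y),$$
and define
$$\sigma=\kappa\int_0^\eta\frac{u^2\,du}{N(u)},\qquad F:=\frac\eta{4\kappa}\Big(4bq-\frac py-\frac5{3y^2}\Big),\qquad U:=\frac{dF}{d\sigma}=\frac{N}{4\kappa^2|y|}\Big(4bq+\frac py+\frac5{y^2}\Big).\tag{3}$$
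The variable $\sigma$ increases from $-\infty$ to $\sigma_\infty=\pi\kappa/(2v(1+v))$. Consider the equation
$$W_{\sigma\sigma}+(\operatorname{sgn}\sigma+U)\,W=0.\tag{4}$$
A solution is continued through $\sigma=0$ by requiring $|\lambda|^{-1/4}W$ to be smooth in $\lambda$.

**Lemma 3.** *As functions of $\sigma$, the following satisfy (4). As $\sigma\to-\infty$, each is equivalent to the listed constant times $e^{-H}/\sqrt{2\pi}$.*

| function | parameters in (3) | constant |
|---|---|---|
| $W$, for $k\ge1$ | $(k(1-v^2),\,v)$ with $v=k/t$ | $c$ |
| $W_{\rm L}$ | $(2d,\,1)$ | $c_{\rm L}:=(-1)^n/\gamma_\alpha(t_-)$ |
| $W_{\rm B}$, for $k\ge1$ | $(k,\,0)$ | $c_{\rm B}:=(-1)^n/\gamma_1(k)$ |

*In the first two rows, $\sigma_\infty=\pi d/2$. For $k=0$, the function $W$ satisfies (4) with $\sigma=t(\pi/2-\phi)$ and $U=g/t^2$. For every $k$, both $W$ and $W_{\rm L}$ are equivalent to $\sqrt S\,(S/2)^\alpha$ as $S\to0$.*

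*Proof.* Suppose $w''+(Q+g)w=0$ and $\sigma'=\pm|Q|^{1/2}$, with $\operatorname{sgn}\sigma=\operatorname{sgn}Q$. Then $|Q|^{1/4}w$ satisfies (4) with
$$|Q|\,U=g+\frac{5Q'^2}{16Q^2}-\frac{Q''}{4Q}.\tag{5}$$
At a simple zero of $Q$, the function $|\lambda|^{-1/4}|Q|^{1/4}w=|\lambda'|^{1/2}w$ is smooth.

Apply this to Lemma 1. The case $k=0$ is immediate. For $k\ge1$, put $y:=s^2/(k\mu)^2-1$. Then
$$Q=k^2\mu^2y=\frac{s^2y}{1+y},\qquad \sin^2\phi=\frac{1-v^2}{1+v^2y},\qquad \frac{dy}{d\phi}=-2(1+y)\Big(\mu+\frac1\mu\Big).\tag{6}$$
Hence $-|Q|^{1/2}d\phi=\kappa\eta^2d\eta/N$, and integration gives the function $\sigma$ of Definition 2. Formula (5) becomes
$$|Q|\,U=\frac1{4\sin^2\phi}\Big(4b+\frac2y+\frac5{y^2}+\mu^2\,\frac{(y+1)(y+5)}{y^2}\Big).$$
Since $\mu^2(1+y)=v^{-2}-1$, this is (3).

For $W_{\rm L}$, use the variable $r$ and the Laguerre equation [10, (5.1.2)]:
$$w=t_-^{-\alpha/2}r^{\alpha+1/2}e^{-r^2/2}L_n^{(\alpha)}(r^2),\qquad Q=2d-r^2,\qquad g=b/r^2,\qquad y=2d/r^2-1.$$
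Then $|Q|U=(4b+2/y+5/y^2)/(4r^2)$. For $W_{\rm B}$, use
$$w=(-1)^n\sqrt r\,J_k(r),\qquad Q=1-k^2/r^2,\qquad g=1/(4r^2),\qquad y=r^2/k^2-1.$$
Then $|Q|U=(1+6/y+5/y^2)/(4r^2)$. Both agree with (3).

As $\sigma\to-\infty$, the three functions and $e^{-H}$ have the following equivalents:

| limit | function | $e^{-H}$ |
|---|---|---|
| $\rho\to0$ | $(-1)^n\sqrt k\,(t_+/t_-)^{\alpha/2}\binom{n+k}n\rho^k$ | $(\rho/k)^k\,t_+^{t_+}\,t_-^{-t_-}$ |
| $r\to\infty$ | $(-1)^nt_-^{-\alpha/2}r^de^{-r^2/2}/n!$ | $(e/t_-)^{t_-}\,r^de^{-r^2/2}$ |
| $r\to0$ | $(-1)^n\sqrt k\,(r/2)^k/k!$ | $(er/2k)^k$ |

Division gives the constants. As $S\to0$, use $S\sim s\phi$ or $S\sim\sqrt{2d}\,r$, together with $P_n^{(\alpha,k)}(1)=L_n^{(\alpha)}(0)=t_-^\alpha$. ∎

For a member of family (3), put $h:=\max\{-\eta,0\}$ and $S:=\sigma_\infty-\sigma$. Thus $S=\infty$ if $v=0$.

**Lemma 4** (Size of the potential). *For all $\kappa>0$ and $v\in[0,1]$:*

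**(a)** $\min\{1,|\eta|\}\lesssim|\sigma/\kappa|^{1/3}$ *and* $(1-vh)^{-1}\lesssim1+H/\kappa$.

**(b)** *If $v>0$ and $\sigma>0$, then $|U-b/S^2|\lesssim\sigma^{-2}$. The same holds for the potential with $k=0$ in Lemma 3.*

**(c)** *The integral of $|U-5/(36\sigma^2)|$ over $(-\infty,\sigma)$ is $O(1/(\kappa+H))$ if $\sigma\le0$, and $O(1/\kappa+1/S)$ if $\sigma>0$.*

The proof is in §4.5.

### 4.3. Bessel and Airy formulae: variation of constants (Theorem 2)

We use two reference equations of the form (4). Each has a potential $U_0$, solutions $A,B$, a starting endpoint, and weights $E,\varpi$.

| | Airy | Bessel |
|---|---|---|
| $U_0$ | $5/(36\sigma^2)$ | $b/S^2$ |
| $A$ | $\sqrt2\,\lvert\lambda\rvert^{1/4}\operatorname{Ai}(\lambda)$ | $\sqrt S\,J_\alpha(S)$ |
| $B$ | $\sqrt2\,\lvert\lambda\rvert^{1/4}\operatorname{Bi}(\lambda)$ | $\sqrt S\,Y_\alpha(S)$ |
| start | $\sigma=-\infty$ | $S=0$ |
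| $E$ | $\min\{1,\lvert\sigma\rvert^{1/6}\}e^{-H}$ | $\min\{1,S^{\alpha+1/2}\}$ |
| $\varpi$ | $e^{2H}$ | $E^{-2}$ |

In both cases the Wronskian is $\pm2/\pi$, and the standard estimates give
$$|A|\lesssim E,\qquad |B|\lesssim E\varpi,\qquad E^2\varpi\le1.$$
The weight $\varpi$ does not increase as one moves away from the start. In the Airy case, $A\sim e^{-H}/\sqrt{2\pi}$ at the start. The Bessel case is used only for $\sigma>0$.

For a solution $W$ of (4), define $\mathbf c=(c_1,c_2)$ by $W=c_1A+c_2B$ and $W_\sigma=c_1A_\sigma+c_2B_\sigma$. In the Airy case $\mathbf c$ is continuous at $\sigma=0$, by our continuation rule. Put $\|\mathbf c\|:=|c_1|+\varpi|c_2|$.

**Lemma 5** (cf. [6, Chapters 11–12]). *Let $W,\hat W$ solve (4) with potentials $U,\hat U$. Suppose that $W\sim cA$ and $\hat W\sim\hat cA$ at the start, where $c,\hat c=O(1)$. Suppose also that $\int|U-U_0|$ and $\int|\hat U-U_0|$ are $O(1)$. All integrals are taken from the start to the current point. Then $\|\mathbf c\|,\|\hat{\mathbf c}\|\lesssim1$, and*
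$$\frac{|W-\hat W|}E\lesssim\|\mathbf c-\hat{\mathbf c}\|\lesssim|c-\hat c|+\int|U-\hat U|,\qquad |\det(\mathbf c,\hat{\mathbf c})|\lesssim\int|U-\hat U|\,E^2.$$

*Proof.* Equation (4) is equivalent to
$$\mathbf c'=\pm\tfrac\pi2\,(U-U_0)\,(c_1A+c_2B)\,(B,-A).\tag{7}$$
Integrate with the initial value $(c,0)$. By the listed properties of the weights, the norm of the integral is $O(\int|U-U_0|\,\|\mathbf c\|)$. Successive approximations therefore give a solution with $\|\mathbf c\|\lesssim1$ and $\|\mathbf c-(c,0)\|\to0$ at the start.

This solution is equivalent to $cA$ at the start. Since $\int A^{-2}$ diverges there, reduction of order shows that it is the only such solution. So it equals $W$.

Subtracting the two integral equations and applying Gronwall's inequality gives the bound on $\|\mathbf c-\hat{\mathbf c}\|$. By (7), the determinant has derivative $\pm\frac\pi2(U-\hat U)W\hat W$. It vanishes at the start, which gives the last bound. ∎

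*Proof of Theorem 2.* For (A), apply the Bessel case of Lemma 5 with $\hat W=A$. By Lemma 4(b),
$$\int|U-U_0|\lesssim\frac1\sigma-\frac2{\pi d}=\frac{2S}{\pi d\sigma},$$
and $E\asymp\mathcal E$. This argument works whenever $\sigma\gtrsim1$, and also for $W_{\rm L}$.

For (B), apply the Airy case with $\hat W=cA$, and Lemma 4(c). Here $S\ge\pi d/4\gtrsim\kappa$, and again $E\asymp\mathcal E$. ∎

### 4.4. The main result: separating the phase from the amplitude (Theorem 1)

We distinguish four cases:

- **I.** $v\ge1/2$.
- **II.** $0<v<1/2$ and $\mu>1$.
- **III.** $v<1/2$ and $\mu\le1$.
- **IV.** $k=0$ and $\mu>1$.

Thus $\hat W=W_{\rm L}$ in Cases I and III, and $\hat W=W_{\rm B}$ otherwise. Let $\hat U$ be the potential of $\hat W$.

For $k\ge1$ and $Q>0$, we have $(v\eta)^2=Q/(\mu t)^2$ and
$$\sigma=t(1-v^2)\int_0^{v\eta}\frac{u^2\,du}{(u^2+v^2)(u^2+1)}.$$
In Case II we get $v\eta\le1$, and hence $S\gtrsim t$; both are also true for $Q\le0$. In Case III we get $(v\eta)^2\ge1/2$, and hence $\sigma\gtrsim t$; the latter is also true for $k=0$.

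The following number measures how far $|a|$ can fall below its amplitude:
$$\chi:=\frac st\min\Big\{1,\Big(\frac{1+|\sigma|}\kappa\Big)^{1/3}\Big\}\quad(k\ge1),\qquad \chi:=1\quad(k=0).$$

**Lemma 6** (Deformation). *In Cases I and II, for each $R\ge1$ with $-R\le\sigma$,*
$$\int_{-\infty}^\sigma|U-\hat U|\lesssim\frac1t,\qquad \int_{-R}^\sigma|U-\hat U|\lesssim\frac{R\chi}t.$$
*In Case I, the first bound holds up to $\sigma=\pi d/2$.*

*Proof of Theorem 1 modulo Lemmas 4 and 6.* We have $a(x,t+1)=\tilde a(x,t)+i\tilde a(x-1,t)$, where the second term vanishes for $x=1-t$. Fix one component $\tilde a$, and let $a$ be the value of the wave function containing it. It suffices to prove
$$|\tilde a-\Phi|\lesssim|a|/t.\tag{8}$$
There are four steps:

1. isolating the zones without oscillations;
2. bounding the additive error;
3. bounding the error in the phase;
4. bounding $|a|$ from below.

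**Step 1.** In Case IV we have $\sigma\le\pi t/4$ and $U-1/(4\sigma^2)=O(t^{-2})$. Lemma 1 gives $W\sim(-1)^n\sqrt\sigma$ as $\sigma\to0$. Apply the Bessel case of Lemma 5, with order $0$ and with the variable $\sigma$ in place of $S$:
$$W=(-1)^n\sqrt\sigma\,J_0(\sigma)+O\big(\min\{1,\sqrt\sigma\}\,\sigma/t^2\big).\tag{9}$$
The main term is $W_{\rm B}$.

Choose absolute constants $S_0\in(0,1/4)$ small enough and $H_0$ large enough. By Theorem 2,
$$|W|\asymp\mathcal E\qquad\text{if }S\le S_0\text{ or }H\ge H_0.\tag{10}$$
By (9), we may also assume that $|W|\asymp\sqrt\sigma$ if $k=0$ and $\sigma\le S_0$. In that zone, (8) follows from (9), so we exclude it.

Call the remaining range $\{S\ge S_0,\ H\le H_0\}$ the *middle zone*. For $k\ge1$, let $\mathbf c$ be the Airy coefficients of $W$. By (10), $|\mathbf c|\asymp1$ at $\sigma=-H_0$. In the middle zone, (7) gives $|\mathbf c'|\lesssim|U-U_0|\,|\mathbf c|$. By Lemma 4(c) and Gronwall's inequality,
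$$|\mathbf c|\asymp1\quad\text{throughout the middle zone.}\tag{11}$$

**Step 2.** We claim that
$$|W-\hat W|\lesssim\mathcal E/t.\tag{12}$$
In Case IV this is (9). In Case III we have $\sigma\gtrsim t$, so the proof of Theorem 2(A) shows that both functions equal $\sqrt S\,J_\alpha(S)+O(\mathcal E/t)$.

In Case I with $S\le S_0$, use the Bessel case of Lemma 5, with Lemmas 4(b) and 6.

In Case I with $S\ge S_0$, and in Case II, use the Airy case, with Lemmas 4(c) and 6. The constants match up to $O(1/t)$. Indeed,
$$c/c_{\rm L}=\gamma_\alpha(t_+)/\gamma_1(k)=1+O(1/t)\ \text{ in Case I},\qquad c/c_{\rm B}=\gamma_\alpha(t_+)/\gamma_\alpha(t_-)=1+O(1/t)\ \text{ in Case II}.$$
We obtain $\|\mathbf c-\hat{\mathbf c}\|\lesssim1/t$, and (12) follows.

Estimates (10) and (12) prove (8) outside the middle zone.

**Step 3.** We claim that in the middle zone
$$\hat W=\big(1+O(1/t)\big)W+O(\chi\,\mathcal E/t).\tag{13}$$
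In Cases III and IV we have $\chi\asymp1$, so this is (12). In Cases I and II, Lemmas 5 and 6 give
$$|\det(\mathbf c,\hat{\mathbf c})|\lesssim\int_{-\infty}^\sigma|U-\hat U|\,e^{-2H}\lesssim\sum_{R=1}^\infty e^{-2(R-1)}\,\frac{R\chi}t\lesssim\frac\chi t.$$
Decompose $\hat{\mathbf c}=(1+\nu)\mathbf c+\mathbf c^\perp$, with $\mathbf c^\perp$ orthogonal to $\mathbf c$. By (11) and Step 2,
$$|\nu|\le\frac{|\hat{\mathbf c}-\mathbf c|}{|\mathbf c|}\lesssim\frac1t,\qquad |\mathbf c^\perp|=\frac{|\det(\mathbf c,\hat{\mathbf c})|}{|\mathbf c|}\lesssim\frac\chi t.$$
Since $|A|,|B|\lesssim\mathcal E$ in the middle zone, we get (13).

**Step 4.** By (2) and (13), it remains to prove that in the middle zone
$$\chi\,\beta\sqrt\mu\,|Q|^{-1/4}\,\mathcal E\lesssim|a|.\tag{14}$$
In this step, primes denote derivatives in $\phi$.

First we show that $k\mu+\mu+1/\mu\lesssim t$.

- For $k\ge1$, we have $H_0\ge H\ge\frac34\int_0^hu^2(1-u^2)^{-1}du$. So $h$ is bounded away from $1$, and $\mu\le k\mu=s/\sqrt{1+y}\lesssim t$.
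- For $k=0$, we have $S_0\le\sigma\le t/\mu$.
- If $Q\ge0$, then $S_0\le S=\int_0^\phi\sqrt Q\le t\mu$. If $Q<0$, then $\mu>s/k\ge1/t$.

Lemma 2 now gives $|\tilde a'|\lesssim t|a|$. Since $\tilde a=\pm\beta\sqrt\mu\,w$, we obtain
$$\beta\sqrt\mu\,\big(|w|+|w'|/t\big)\lesssim|a|.\tag{15}$$
We shall find a number $\omega$ such that
$$|Q|^{-1/4}\mathcal E\asymp\omega^{-1/2},\qquad \omega\gtrsim t\chi,\qquad 1\lesssim\omega^{1/2}|w|+\omega^{-1/2}\big(|w'|+t|w|\big).\tag{16}$$
Together with (15), this gives $\beta\sqrt\mu\,\omega^{-1/2}\lesssim(1+t/\omega)|a|\lesssim|a|/\chi$, which is (14).

For $k=0$, take $\omega=t$. Here $|U|\lesssim S^{-2}+\sigma^{-2}$ has a bounded integral over the middle zone. The derivative of $W^2+W_\sigma^2$ in $\sigma$ is $-2UWW_\sigma$. Starting from (10) at $S=S_0$, we get $W^2+W_\sigma^2\gtrsim1$. This is (16).

For $k\ge1$, take $\omega:=|\lambda'|(1+|\lambda|)^{1/2}$. Since $\lambda'^2|\lambda|=|Q|$, the first relation in (16) holds, and
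$$\omega\asymp|Q|^{1/2}\big(1+1/|\sigma|\big)^{1/3}.$$
By (6), $|Q|^{1/2}\gtrsim s\min\{1,|\eta|\}$. In the middle zone, $|\sigma|\lesssim\kappa|\eta|^3$ for $\eta\le1$. These estimates give $\omega\gtrsim t\chi$.

The function $Z:=|\lambda'|^{1/2}w$ satisfies
$$Z=\sqrt2\,(c_1\operatorname{Ai}+c_2\operatorname{Bi}),\qquad Z_\lambda=\sqrt2\,(c_1\operatorname{Ai}_\lambda+c_2\operatorname{Bi}_\lambda).$$
Solve for $\mathbf c$, and use (11) and the standard bounds on Airy functions for $\lambda$ bounded above:
$$1\lesssim(1+|\lambda|)^{1/4}|Z|+(1+|\lambda|)^{-1/4}|Z_\lambda|=\omega^{1/2}|w|+\omega^{-1/2}\Big|w'+\frac{\lambda''}{2\lambda'}\,w\Big|.$$
It remains to check that $|\lambda''/\lambda'|\lesssim t$. By (6), $\lambda'^2$ is a constant multiple of $|y|(1+y)^{-1}|\sigma|^{-2/3}$, and $|y'|\lesssim t(1+y)$.

- For $\eta\le1$, the product $|y|\,|\sigma/\kappa|^{-2/3}$ is a smooth positive function of $(y,v)$ on a fixed compact set. So the logarithmic derivative of $\lambda'^2$ is $O(t)$.
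- For $\eta\ge1$, we have $|(\log\frac y{1+y})'|\lesssim t$ and $|\sigma'|/\sigma\le s/\sigma\lesssim t$, because $\sigma\gtrsim\kappa\gtrsim1$.

This proves (16), and hence (8). Estimates (10) and (14), and the bound in the excluded zone, also show that $a\ne0$. ∎

### 4.5. The potential: expansions and Rolle's theorem (Lemmas 4 and 6)

We need two expansions. Near $\eta=0$ we have $\sigma=\frac13\kappa\eta^3\big(1-\frac35py+\dots\big)$, where the bracket is analytic in $y,p,q$. The singular terms of $F$ therefore cancel in the sum
$$F+\frac5{36\sigma}=\frac\eta\kappa\,G(y,p,q),\qquad G\text{ smooth where }N>0\text{ on }[0,\eta].\tag{17}$$
For $v>0$ and $\eta>0$, put $\xi:=1/(v\eta)$. Then
$$S=\frac\kappa v\int_0^\xi\frac{du}{(1+u^2)(1+v^2u^2)},\qquad F=\frac v{4\kappa}\Big(\frac{4b}\xi-(1+v^2)\xi-\frac53v^2\xi^3\Big).\tag{18}$$
Hence $\frac\kappa v(F-b/S)$ is smooth in $(\xi,v)\in[0,\infty)\times[0,1]$.

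*Proof of Lemma 4.* (a) The first bound holds because $N\le4$ for $\eta\le1$. The second is trivial for $h\le3/4$. For $h\ge3/4$,
$$H\gtrsim\kappa\int_{1/2}^h\frac{du}{(1-vu)^2}\gtrsim\frac\kappa{1-vh}.$$

(b) Note that $\sigma\le\sigma_\infty\asymp\kappa/v$. For $\eta\ge1/v$, formula (18) gives $|U-b/S^2|\lesssim(v/\kappa)^2\lesssim\sigma^{-2}$.

For $0<\eta\le1/v$, we have $S\gtrsim\kappa/v\gtrsim\sigma$. Moreover, (3) gives
$$|U|\lesssim\frac{(1+y)^2}{\kappa^2y^3},\qquad \sigma\le\frac{\kappa\eta^3}{1+y},$$
so $|U|\lesssim\sigma^{-2}$.

For $k=0$, use $t\cos\phi\asymp\sigma$ and $\sin^{-2}\phi-\phi^{-2}=O(1)$.

(c) The integral is the total variation of $F+5/(36\sigma)$. By (17), the range $|\eta|\le1/2$ contributes $O(1/\kappa)$, and $H\lesssim\kappa$ there.

For $h\ge1/2$, we have $\kappa\lesssim H\lesssim\kappa/(1-h)$. The variation of $F$ on $(-1,-h]$ is $O((1-h)/\kappa)=O(1/H)$, and that of $1/\sigma$ is $1/H$.

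On $[1/2,\eta]$, the variation of $1/\sigma$ is $O(1/\kappa)$, and that of $F$ is $O((1+v^2\eta)/\kappa)$. Finally, $v^2\eta/\kappa\le1/S$ by (18). ∎

*Proof of Lemma 6.* Write $v_0=k/t$. Join $U$ to $\hat U$ inside family (3) by the path

- $\kappa=dv(1+v)$ for $v_0\le v\le1$, in Case I;
- $\kappa=k(1-v^2)$ for $0\le v\le v_0$, in Case II.

Along each path, $\kappa$ changes by a bounded factor. In Case I, $\sigma_\infty=\pi d/2$ stays constant.

In Case II, the quotient $(1-v^2)/(1+v^2y)$ decreases in $v$. Hence, for fixed $\sigma>0$, the value of $\eta$ decreases together with $v$. So $\eta\le1/v_0\le1/v$ on the whole range under consideration.

Let $D$ be the derivative of $F$ along the path at fixed $\sigma$. Then the derivative of $U$ at fixed $\sigma$ is $\partial_\sigma D$. Thus, for each interval $I$,
$$\int_I|U-\hat U|\,d\sigma\le\int\operatorname{Var}_I D\,dv,\tag{19}$$
where the variation is summed over the parts $\sigma<0$ and $\sigma>0$ of $I$.

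**Step 1: a convenient variable.** In Case II, put $\zeta:=\eta$. In Case I, put $\zeta:=\sqrt v\,\eta$. In the latter variable, formulae (3) and (17) keep their form, with $(\kappa,p,q)$ replaced by
$$\big(d\sqrt{p+2},\ p,\ 1\big),\qquad p=v+1/v.$$
The gain is that $dp/dv=O(1-v)$.

Let a dot denote the $v$-derivative at fixed $\zeta$. Put $\delta:=1-v$ in Case I and $\delta:=v$ in Case II. For the parameters corresponding to $\zeta$, the quantities $\dot\kappa/\kappa$, $\dot p$, $\dot q$ are all $O(\delta)$. We have
$$D=\dot F-F_\zeta\,\dot\sigma/\sigma_\zeta=\dot F-U\dot\sigma.$$
Adding to $F$ a function of $\sigma$ alone does not change $D$.

**Step 2: the size of $D$.** We claim that
$$|D|\lesssim\frac{1-v}{1-vh}\cdot\frac{\min\{1,|\eta|\}}d\ \text{ in Case I},\qquad |D|\lesssim\frac{\min\{1,|\eta|\}}k\ \text{ in Case II}.\tag{20}$$

For $|\zeta|\le1/2$, replace $F$ by (17). Since $\dot\sigma/\sigma_\zeta=O(\delta|\zeta|)$, we get $D=O(\delta|\zeta|/\kappa)$.

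For $\zeta\le-1/2$, we have $\dot F=O(\delta/\kappa)$, $F_\zeta=O(1/\kappa)$, and $\dot N=O(\delta)$. Moreover,
$$|\dot\sigma|\lesssim\delta\kappa\int_0^h\frac{du}{(1-u)^2(1-vu)^2}\le\frac{\delta\kappa}{(1-h)(1-vh)^2},\qquad \sigma_\zeta\asymp\frac\kappa{(1-h)(1-vh)}.$$
So $D=O\big(\delta/(\kappa(1-vh))\big)$. In Case II, $1-vh\ge1/2$.

For $\zeta\ge1/2$ in Case I, replace $F$ by $F-b/S$. This is allowed because $\sigma_\infty$ is constant. As in (18), both $d\,(F-b/S)$ and $S/d$ are smooth in $(1/\zeta,p)\in[0,2]\times[2,5/2]$. The derivative of $S/d$ in $1/\zeta$ is bounded away from zero. So $D=O(|\dot p|/d)$.

For $1/2\le\eta\le1/v$ in Case II, formulae (3) give
$$\dot F=O(v\eta/k),\qquad F_\eta=O(\eta^{-2}/k),\qquad \dot\sigma=O(kv\eta^3),\qquad \sigma_\eta\asymp k.$$
So $D=O(v\eta/k)=O(1/k)$. This proves (20).

**Step 3: the variation of $D$.** On each side of $\zeta=0$, the functions $\dot F$, $U$, and $\dot\sigma_\zeta$ are rational in $\zeta$, have bounded degree, and have no poles. Hence $D_\zeta=T-U_\zeta\,\dot\sigma$, with $T$ rational of bounded degree.

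The function $U_\zeta$ is not identically zero, since $U$ has a pole at $0$. Its zeros cut the range into $O(1)$ intervals. On each of them, $D_\zeta/U_\zeta$ has a rational derivative of bounded degree. By Rolle's theorem, this quotient is either constant or has $O(1)$ zeros.

Thus $D$ has $O(1)$ intervals of monotonicity, and $\operatorname{Var}_ID\lesssim\sup_I|D|$.

**Step 4: integration along the path.** By (19) and (20), the first integral in the lemma is $O((1-v_0)/d)$ in Case I and $O(v_0/k)$ in Case II. Both quotients equal $1/t$.

For the second integral, use Lemma 4(a). For $\tau\in[-R,\sigma]$, the factor $\min\{1,|\eta|\}/(1-vh)$ at the point $\tau$ is
$$\lesssim\min\{1,|\tau/\kappa|^{1/3}\}\,\big(1+\max\{-\tau,0\}/\kappa\big)\lesssim R\min\Big\{1,\Big(\frac{1+|\sigma|}\kappa\Big)^{1/3}\Big\}\asymp\frac{R\chi t}s.$$
In (19) this is multiplied by $O((1-v_0)^2/d)=O(d/t^2)$ in Case I, and by $O(1/t)$ in Case II. Both multipliers are $O(s/t^2)$. ∎

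### 4.6. Consequences: Taylor expansions (Example 1 and Corollaries 1–2)

*Proof of Example 1.* By Lemma 1, $|a_1|$ has exact order $\rho^k$ as $\mu\to\infty$, while $a_2=O(\rho^{k+1})$. By Lemma 3, the ratio tends to $c_{\rm L}/c=\gamma_1(k)/\gamma_0(t_+)$. It remains to use
$$\gamma_1(u)=1+\tfrac1{12u}+O(u^{-2}),\qquad \gamma_0(u)=1-\tfrac1{24u}+O(u^{-2}).\qquad∎$$

*Proof of Corollary 1.* Theorem 2 and (9) imply that $|W|\lesssim e^{-H}$ everywhere. This settles the case $\sigma<1/2$. Otherwise, use Theorem 2(A) and the estimate
$$\sqrt S\,J_\alpha(S)=\sqrt{2/\pi}\,\cos(S-\pi\alpha/2-\pi/4)+O(1/S).$$

By Definition 2,
$$S=t\arcsin\frac{t\sin\phi}s-k\arcsin\frac{k\mu}s,$$
so $\theta$ is the phase of [7, Theorem 2]. Under (1), we have $Q\ge t^2\delta/2$ on $[0,\phi+\delta/2]$. Hence $S=\int_0^\phi\sqrt Q$ and $\sigma=\int_\phi^{\arccos v}\sqrt Q$ are both at least $\mu t$ times a positive constant depending on $\delta$. This gives the error term of that theorem. ∎

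*Proof of Corollary 2.* Write $k=\rho t+\xi(K/2)^{1/3}$, and note that $K=\rho t\sin^2\phi$. By (6) and Lemma 4(a), we have $\beta^2\lesssim t/d\lesssim(1+H)/\sin^2\phi$. Also $|Q|\ge t\,|k-\rho t|/\rho$ and $|W|\lesssim e^{-H}$. Thus
$$\tilde a^2\lesssim\big(K\,|k-\rho t|\big)^{-1/2}\lesssim K^{-2/3}|\xi|^{-1/2}.\tag{21}$$
The remaining value is negligible: $P(t+1,t+1)=\rho^{2t}\le e^{-K}$.

Now let $\xi$ be bounded. Since $K\le\rho t$ and $K\le2(1-\rho)t$, we have $k\sim\rho t$, $d\sim(1-\rho)t$, and $\kappa\sim K$. Further,
$$y=\frac{\rho^2t^2-k^2}{k^2\sin^2\phi}\to0,\qquad \lambda=-(\kappa/2)^{2/3}\,y\,(1+O(|y|))=\xi+o(1).$$
Theorem 2(B) and the identity $|Q|^{1/2}=k\mu|\eta|$ give
$$\tilde a^2=\beta^2\sin^2\phi\,(2/K)^{2/3}\big(\operatorname{Ai}(\xi)^2+o(1)\big).$$
For $\alpha=1$, we have $\beta^2\sin^2\phi\sim(1\pm\rho)^2$, where the sign is that of $x$. Adding the two components, we obtain
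$$P(x,t+1)=(2/K)^{2/3}\big(2(1\pm\rho)\operatorname{Ai}(\xi)^2+o(1)\big)$$
for $x+t$ odd, uniformly for bounded $\xi$.

The admissible values of $\xi$ have spacing $o(1)$. By (21), $\xi$ is bounded at the maximum of $P$. Since $\xi_0$ is the unique maximum point of $\operatorname{Ai}^2$, both assertions follow. ∎
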